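# The sharp law of stress concentration between two rigid particles in planar Stokes flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two rigid particles of arbitrary smooth shape are freely suspended in a planar Stokes flow, with a nondegenerate gap of width δ. We prove that the Cauchy stress satisfies
$$1+\|\sigma\|_\infty\approx 1+|M|\,\delta^{-1}+|F|\,\delta^{-1/2},$$
where $F$ is the force on one particle of the touching pair and $M$ is the torque on it about the contact point. We also obtain the corresponding law for every derivative of $\sigma$, and explicit profiles. All three regimes occur for every geometry. For two disks in a linear flow we compute the stress up to a bounded error. The rate $\delta^{-1/2}$, proved for equal disks by Ammari, Kang, Kim and Yu, turns out to be exceptional: for unequal disks in shear the rate is $\delta^{-1}$.

## 1. Introduction

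### 1.1 Setting

Write $z=(x,y)$. Let $B$ be either $\mathbb R^2$ or a bounded, simply connected, smooth domain. Let $D_\pm\Subset B$ be bounded, simply connected $C^\infty$ domains whose closures meet only at $0$. Near $0$ we assume
$$D_+=\{y>f_+(x)\},\qquad D_-=\{y<f_-(x)\},\qquad f_\pm(0)=f_\pm'(0)=0 .$$
Put $\kappa_\pm=\pm f_\pm''(0)$, $\kappa=\kappa_++\kappa_-$ and $\bar\kappa=(\kappa_+-\kappa_-)/2$. We assume $\kappa>0$. No convexity or symmetry is assumed.

Let $D_+^\delta=D_++(0,\delta)$, $D_-^\delta=D_-$ and $\Omega_\delta=B\setminus\overline{D_+^\delta\cup D_-^\delta}$. Let $(U,P)$ be a Stokes flow that is smooth on $\overline B$. With $e(u)=\frac12(\nabla u+\nabla u^T)$ and $\sigma=-pI+2\mu e(u)$, the problem is
$$
\begin{cases}
\mu\Delta u=\nabla p,\quad \nabla\cdot u=0\quad\text{in }\Omega_\delta,\\
u\text{ is a rigid motion on each }\partial D_\pm^\delta,\\
\text{the force and torque on each particle vanish.}
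\end{cases}\tag{1.1}
$$
If $B$ is bounded, we require $u=U$ on $\partial B$, and $p=P$ at a fixed point of $\Omega_0$. If $B=\mathbb R^2$, we require $u-U=O(|z|^{-1})$ and $|\nabla(u-U)|+|p-P|=O(|z|^{-2})$.

The *touching flow* $(u^0,p^0)$ is the finite-energy solution for $\delta=0$ in which $D_+\cup D_-$ moves as one free rigid body. Its stress $\sigma^0$ is bounded near the particles (Section 3). With $\nu$ the normal pointing out of the particle, set
$$F=(F_1,F_2)=\int_{\partial D_+}\sigma^0\nu,\qquad M=\int_{\partial D_+}(-y,x)\cdot\sigma^0\nu,\qquad T=F_1+\bar\kappa M .$$

The neck is $N(s)=\{|x|<s,\ f_-(x)<y<\delta+f_+(x)\}$. In it we use
$$h=\delta+f_+-f_-,\qquad t=\frac{y-f_-}{h},\qquad \ell=\sqrt{2\delta/\kappa},\qquad \xi=\frac x\ell .$$

Throughout, $\delta$ is small and $x_0>0$ is small and fixed. The norm $\|\cdot\|_\infty$ is taken over $\Omega_\delta\cap B_*$, where $B_*=B$ if $B$ is bounded and $B_*$ is a fixed large disk otherwise. Outside $B_*$ the stress differs from the background stress by $O(1)$, so for linear $U$ one may use all of $\Omega_\delta$.

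We write $\approx$ for two-sided bounds. Constants depend on the geometry, on $\mu$, on the number of derivatives taken, and on an upper bound for finitely many derivatives of $(U,P)$ in $B_*$. They do not depend on $\delta$, or on lower bounds for $|M|$ and $|F|$.

### 1.2 Previous results

- Ammari, Kang, Kim and Yu [1] proved $\|\sigma\|_\infty\approx\delta^{-1/2}$ for two equal disks in a non-rigid linear flow. They expected unequal radii to be a routine extension, and posed general convex shapes as a challenge.
- Li and Xu [2] treated convex particles with a mirror-symmetric gap. They proved $|\nabla u|\le C\delta^{-1/2}$ and $\operatorname{osc}p\le C\delta^{-1}$. Their lower bound has order $\delta^{-1/2}$. It assumes global symmetry, odd data and a nonzero blow-up factor.
- Zhao [3] removed the global symmetry when the gap is bounded exactly by two mirror-image parabolas. He showed that the load factors converge to those of the touching flow, with error $O(\delta^{1/24})$ in the plane. He deduced asymptotics of the stress in terms of these factors, with the pressure as the most singular part.
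- Li, Xu and Zhang [4] studied a particle near a wall. They obtained upper bounds, and a conditional lower bound for $\nabla u$ involving a combination of force and torque like $T$.
- Dong, Li, Teng and Zhang [5] proved upper bounds for higher derivatives and showed that they are optimal under symmetry assumptions.

For three dimensions, which we do not treat, see [6, 7].

### 1.3 New results

Define
$$p_*=-\frac2\pi\,\frac{M\xi/\ell^{2}+F_2/\ell}{(1+\xi^2)^2},\qquad
\tau_*=\frac1{\pi\ell}\left[\frac{T}{1+\xi^2}+\frac{\kappa M}{2}\,\frac{(2t-1)(3\xi^2-1)}{(1+\xi^2)^2}\right],\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

**Theorem 1 (arbitrary shapes).**

**(a)** For every integer $k\ge0$,
$$1+\delta^{k/2}\|\nabla^k\sigma\|_\infty\approx1+\frac{|M|}{\delta}+\frac{|F|}{\sqrt\delta}.$$
Thus $\|\sigma\|_\infty$ has order $\delta^{-1}$ if $M\neq0$, has order $\delta^{-1/2}$ if $M=0$ and $F\ne0$, and is bounded if $M=0$ and $F=0$. Moreover,
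$$1+\|e(u)\|_\infty\approx1+(|M|+|F_1|)\,\delta^{-1/2}.$$

**(b)** Uniformly in $N(x_0)$,
$$2\mu e(u)=\tau_*J+O(1),\qquad p=p_*+O\big(1+(|M|+|F_1|)\delta^{-1/2}\big).$$
In the rest of $\Omega_\delta\cap B_*$ the stress is bounded.

**(c)** For every geometry, the linear map $(U,P)\mapsto(M,F)$ takes the polynomial Stokes flows onto $\mathbb R^3$. Hence all three regimes occur, and the rate is $\delta^{-1}$ for all data outside a hyperplane.

**Theorem 2 (disks).** Let $B=\mathbb R^2$ and let $D_\pm$ be disks of radii $R_\pm=1/\kappa_\pm$. Let $P=0$, and let $U$ be $(\alpha x+\beta y,\ \beta x-\alpha y)$ plus any rigid motion. Then
$$M=-\frac{24\pi\mu\beta(\kappa_+-\kappa_-)}{\kappa^3},\qquad F_2=-\frac{48\pi\mu\alpha\kappa_+\kappa_-}{\kappa^3},\qquad T=\frac{4\pi\mu\beta}{\kappa},\tag{1.2}$$
and $\sigma=-p_*I+\tau_*J+O(1)$ in $N(x_0)$. Consequently
$$\|\sigma\|_\infty\approx\frac{|\beta|\,|R_+-R_-|}{\delta}+\frac{|\alpha|+|\beta|}{\sqrt\delta},\qquad
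\lim_{\delta\to0}\delta\|p\|_\infty=\frac{9\sqrt3}{2}\,\mu|\beta|\,\frac{R_+R_-|R_+-R_-|}{(R_++R_-)^2}.\tag{1.3}$$

The main theorem of [1] is the case $R_+=R_-$ of the first formula in (1.3). Its conclusion fails whenever $R_+\ne R_-$ and $\beta\neq0$.

The new features of Theorem 1 are that it is two-sided, that it needs no symmetry or nonvanishing hypothesis, and that it gives a necessary and sufficient condition for each rate. Part (c) shows that the pressure bound $C/\delta$ of [2] is attained in every smooth geometry. We do assume more boundary regularity than [2, 3].

The theorem also explains the smaller rate in symmetric settings. Suppose $z\mapsto-z$ preserves $B$ and exchanges $D_\pm$, and $U$ is odd. Then the torques on the two touching particles are equal and sum to zero, so $M=0$.

**Methods.** We borrow the energy iteration in thin domains from [8], the loads of the touching flow from [2, 3], and successive lubrication corrections from [5] (see also [9]). Inversion and bipolar coordinates are classical for circles [10, 11]. The two key steps are a comparison with the touching flow with error $O(\delta)$, and an asymptotic diagonalization of the resistance form on four modes. One of these modes is the flux through the gap.

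## 2. Stream functions

Dividing $p$ by $\mu$, we may take $\mu=1$. Write $u=\nabla^\perp\psi=(\psi_y,-\psi_x)$ and $U=\nabla^\perp\psi_U$. Then $\Delta^2\psi=0$ in the fluid, and
$$\nabla p=\nabla^\perp\Delta\psi,\qquad \sigma_{12}=\psi_{yy}-\psi_{xx},\qquad \sigma_{11}=-p+2\psi_{xy},\qquad \sigma_{22}=-p-2\psi_{xy}.\tag{2.1}$$
The stream functions of rigid motions form the space $\mathcal R=\operatorname{span}\{1,x,y,|z|^2\}$, on which we fix a norm $|\cdot|$. Put
$$E\phi=(\phi_{yy}-\phi_{xx},\,2\phi_{xy}),\qquad a(\psi,\phi)=\int_BE\psi\cdot E\phi .$$
The operator $E$ annihilates $\mathcal R$.

Let $\mathcal H=H_0^2(B)$ if $B$ is bounded, and $\mathcal H=\{\phi\in H^2_{\rm loc}:\nabla^2\phi\in L^2\}$ otherwise. Write $\|\phi\|=\|\nabla^2\phi\|_{L^2(B)}$. The space $C_c^\infty(B)$ is dense for this seminorm, so integration by parts gives $a(\phi,\phi)=\|\phi\|^2$.

Let $V_\delta$ consist of those $\phi\in\mathcal H$ that agree with some $\phi_\pm\in\mathcal R$ on $D_\pm^\delta$. Put
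$$[\phi]=\phi_+-\phi_-,\qquad Z_\delta=\{\phi\in V_\delta:[\phi]=0\}.$$
By Poincaré's inequality,
$$\|\phi-\phi_-\|_{H^2(B_*)}\le C\|\phi\|\qquad(\phi\in V_\delta).\tag{2.2}$$

In the usual weak formulation of (1.1), $\psi=\psi_U+w$, where $w\in\mathcal H$ minimizes $\|w\|$ subject to $\psi$ agreeing with an element of $\mathcal R$ on each particle. Likewise the touching flow is $\psi^0=\psi_U+w^0$, where now $\psi^0$ must agree with a single element $r^\flat\in\mathcal R$ on $D_+\cup D_-$. The minimizers exist by orthogonal projection and satisfy
$$a(w,\phi)=0\quad(\phi\in V_\delta),\qquad a(w^0,\phi)=0\quad(\phi\in Z_0).\tag{2.3}$$
These equations encode the Stokes system, the force and torque balances, and single-valuedness of the pressure. In the plane the minimizers are unique up to affine functions. These are fixed by the decay conditions, up to constants, and do not affect the stress.

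**Cutoffs.** Let $\rho=(\ell^2+x^2)^{1/2}$. Take $x_0\le1/32$ so small that the graph description holds for $|z|<8x_0$ and $h\approx\rho^2$ for $|x|\le3x_0$. We assume $\ell\le x_0$. Fix the following objects independently of $\delta$, all cutoffs having values in $[0,1]$:

- $\eta(x)\in C_c^\infty(-2x_0,2x_0)$ with $\eta=1$ on $[-x_0,x_0]$. It is understood to be zero outside the neck.
- $\Theta\in C_c^\infty(B)$, equal to $1$ near $\overline{D_+}\cap\{|z|\ge x_0/2\}$ and to $0$ near $\overline{D_-}\cap\{|z|\ge x_0/2\}$.
- A compact set $K\subset B_*$ containing the particles, $N(3x_0)$ and $\operatorname{supp}\Theta$.
- $\chi\in C_c^\infty(B_*)$ with $\chi=1$ near $K$.

Comparison with $-\chi\psi_U$ gives $\|w\|+\|w^0\|\le C$.

**Green's formula.** Suppose $\psi$ is smooth on $\overline{\Omega_\delta}$, and $\phi\in V_\delta$ has compact support in $B$. Two integrations by parts give
$$a(\psi,\phi)=\int_{\Omega_\delta}\phi\,\Delta^2\psi+\sum_\pm b_\pm^\delta(\psi,\phi_\pm),\tag{2.4}$$
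where
$$b_\pm^\delta(\psi,r)=\int_{\partial D_\pm^\delta}\Big(r\,\partial_\nu\Delta\psi-2e(\nabla^\perp\psi)\nu\cdot\nabla^\perp r\Big).$$

By the *Cauchy data* of a function we mean the boundary values of the function and its gradient.

When $B=\mathbb R^2$ and $\phi\in\mathcal H$ is biharmonic outside $K$, interior estimates give, for large $|z|$,
$$|\nabla^j\phi|\le C\|\phi\|\,|z|^{1-j}\quad(j\ge2),\qquad \nabla\phi=o(|z|),\qquad \phi=o(|z|^2).\tag{2.5}$$

## 3. Comparison with the touching flow

**Lemma 3.** Let $\delta\ge0$ and let $m,n\ge0$ be integers. Suppose $v\in H^2(N(3x_0))$ has zero Cauchy data on both walls, and $|\nabla^j\Delta^2v|\le A\rho^n$ for $j\le m$. Then, in $N(2x_0)$,
$$|\nabla^jv|\le CA'\rho^{\,n-2j}\quad(j\le m),\qquad\text{where } A'=A+\|\nabla^2v\|_{L^2(N(3x_0))}.$$

*Proof.* Fix $|x_1|\le2x_0$ with $\rho_1=\rho(x_1)>0$. For $s\le\frac14$, let $I(s)$ be the integral of $|\nabla^2v|^2$ over the part of the neck where $|x-x_1|<s\rho_1$. On this part $\rho\approx\rho_1$ and $h\approx\rho_1^2$. Poincaré's inequality on vertical segments gives
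$$\|v\|_{L^2}\le C\rho_1^2\|\nabla v\|_{L^2}\le C\rho_1^4\,I(s)^{1/2}.$$

Let $\frac18\le s<s'\le\frac14$. Take a cutoff in $x$ that equals $1$ for $|x-x_1|\le s\rho_1$, vanishes for $|x-x_1|\ge s'\rho_1$, and has $j$-th derivative $O(\rho_1^{-j})$. Test the equation with $v$ times this cutoff. The preceding inequalities give
$$I(s)\le C\rho_1I(s')+CA^2\rho_1^{2n},$$
with $C$ depending on $s'-s$. Iterating over $2n$ equal steps yields $I(\frac18)\le CA'^2\rho_1^{2n}$.

Since $\rho_1\le\frac18$, this bound covers the cell $|x-x_1|<\rho_1^2$. After dilation by $\rho_1^{-2}$, the cell has uniformly smooth walls a distance $\approx1$ apart. The local estimate for the Dirichlet problem [12] bounds the $H^{m+4}$ norm on the middle half of the dilated cell by $C(\|v\|_{L^2}+\|\Delta^2v\|_{H^m})$. Sobolev embedding and scaling back give $\rho_1^{2j}|\nabla^jv(x_1,y)|\le CA'\rho_1^n$. ∎

Put $\tilde\psi=\psi^0-r^\flat$. It vanishes on both particles. By Lemma 3, for all $j$ and $n$,
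$$|\nabla^j\tilde\psi|\le C_{j,n}|x|^n\quad\text{in the two cusps of }\Omega_0.\tag{3.1}$$
Away from $0$, ordinary elliptic regularity applies. Hence $\sigma^0$ is bounded, and $p^0$ has limits $p^0(0\pm)$ in the right and left cusps. Put $\Pi=p^0(0+)-p^0(0-)$. Then $|M|+|F|+|\Pi|\le C$.

By (3.1), Green's formula remains valid at $\delta=0$ when one factor is $\tilde\psi$ and the derivatives of the other grow at most like powers of $1/|x|$. Indeed, one removes $N(s)$ and lets $s\to0$.

For $r\in\mathcal R$ we have $0=a(w^0,\chi r)=a(\tilde\psi,\chi r)$. By (2.4), we may therefore define
$$L(r):=-b_+^0(\tilde\psi,r)=b_-^0(\tilde\psi,r).$$
Along $\partial D_+$, with counterclockwise arclength $s$, we have $\partial_\nu\Delta\tilde\psi=-\partial_sp^0$ and $\partial_sr=\nu\cdot\nabla^\perp r$. Integration by parts gives $L(r)=-\Pi\,r(0)+\int_{\partial D_+}\sigma^0\nu\cdot\nabla^\perp r$. That is,
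$$L(1)=-\Pi,\qquad L(x)=-F_2,\qquad L(y)=F_1,\qquad L(|z|^2)=-2M.\tag{3.2}$$

We also need a reciprocity identity. Let $\Psi$ be smooth on $\overline{\Omega_0}\setminus\{0\}$, with compact support in $B$ and derivatives of at most power growth at $0$. Suppose $\Psi$ has the Cauchy data of $r_\pm\in\mathcal R$ on $\partial D_\pm$. Applying Green's formula in both orders gives
$$L(r_+-r_-)=-\int_{\Omega_0}\tilde\psi\,\Delta^2\Psi.\tag{3.3}$$

**Lemma 4.** For $\delta>0$ we can write $\psi=r^\flat+\hat\psi+v$, where $\hat\psi$ vanishes on the particles, $\|\hat\psi\|_{H^2(B_*)}\le C$, and $v\in V_\delta$ satisfies
$$|a(v,\phi)-L([\phi])|\le C\delta\,\|\phi\|_{L^1(K)}\qquad(\phi\in V_\delta).\tag{3.4}$$
Moreover $v$ is biharmonic outside $K$.

*Proof.* On $\overline{\Omega_\delta}$ define
$$S(x,y)=(x,\,y-\delta\theta),\qquad \theta=\eta t+(1-\eta)\Theta .$$
In $N(x_0)$ this map sends $(x,f_-+th)$ to $(x,f_-+t(f_+-f_-))$. In the rest of $N(2x_0)$ it is increasing in $y$ and takes walls to walls. Elsewhere it is the translation by $(0,-\delta)$ near $D_+^\delta$ and the identity near $D_-$, and it moves points by at most $\delta$.

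Thus $S$ maps $\overline{\Omega_\delta}$ into $\overline{\Omega_0}$. It translates $\partial D_+^\delta$ onto $\partial D_+$, fixes $\partial D_-$, and is the identity outside $K$. Also $|\nabla^j(S-\mathrm{id})|$ is at most $C\delta\rho^{-2j}$ in the neck and at most $C\delta$ elsewhere.

Let $\hat\psi=\tilde\psi\circ S$ in $\Omega_\delta$, and $\hat\psi=0$ on the particles. By (3.1), $\hat\psi$ is smooth on $\overline{\Omega_\delta}$, including across $x=0$. It has zero Cauchy data on the particles.

In the chain rule, every term of $\partial^\gamma\hat\psi-(\partial^\gamma\tilde\psi)\circ S$ contains a derivative of $S-\mathrm{id}$. The negative powers of $\rho$ are absorbed by (3.1), because $S$ preserves $x$ and $|x|\le\rho$. Therefore
$$|\partial^\gamma\hat\psi-(\partial^\gamma\tilde\psi)\circ S|\le C\delta\qquad(|\gamma|\le4).$$
This gives the $H^2$ bound. It also gives
$$|\Delta^2\hat\psi|\le C\delta\,\mathbf 1_K\ \text{ in }\Omega_\delta,\qquad |b_\pm^\delta(\hat\psi,r)\pm L(r)|\le C\delta|r|.\tag{3.5}$$

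Put $\hat w=r^\flat+\hat\psi-\psi_U$. It equals $w^0$ outside $K$, so $v=w-\hat w$ belongs to $V_\delta$ and is biharmonic outside $K$. For $\phi\in V_\delta$ we have $(1-\chi)\phi\in Z_0$ and $a(\psi_U,\chi\phi)=0$. Hence, by (2.3),
$$a(v,\phi)=-a(\hat w,\chi\phi)-a(w^0,(1-\chi)\phi)=-a(\hat\psi,\chi\phi).$$
Now apply (2.4), (3.5) and $|\phi_\pm|\le C\|\phi\|_{L^1(K)}$. ∎

## 4. Approximate solutions for relative motion

### 4.1 Orders of magnitude

Let $\mathcal S^m$ be the set of finite sums of terms
$$b(x)\,\ell^i x^jy^l\,h^{-n}\rho^{-2n'},\qquad i+j+2l-2n-2n'\ge m,$$
where the exponents are nonnegative integers and $b$ is smooth and independent of $\delta$. Elements of $\mathcal S^m$ are $O(\rho^m)$ in the neck. Orders add under multiplication. The operator $\partial_x$ lowers the order by one, and $\partial_y$ lowers it by two.

We have $\delta,f_\pm,h\in\mathcal S^2$ and $t\in\mathcal S^0$. Put
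$$h_*=\kappa\rho^2/2=\delta(1+\xi^2).$$
Then $h^{-1}-h_*^{-1}\in\mathcal S^{-1}$. If $f_\pm$ are even, this difference lies in $\mathcal S^0$. We use two further facts.

**(S1)** *If $g\in\mathcal S^m$ has degree at most $d$ in $y$, then $|\nabla^kg|\le C\rho^{m-d-k}$.*

Indeed, a nonzero derivative involves at most $d$ differentiations in $y$.

**(S2)** *If $g\in\mathcal S^{-1}$ is independent of $y$, then $\int_{-x_0}^{x_0}g\,dx=O(1)$.*

Terms with $i\ge1$ are $O(\ell\rho^{-2})$, and terms of nonnegative order are bounded. Each remaining term has $j=2n+2n'-1$. It differs by $O(1)$ from a multiple of the odd function $x^j\rho^{-j-1}$. This proves (S2).

### 4.2 Construction

For $r\in\mathcal R$ put
$$W_r=r_y(x,\delta+f_+),\qquad q_r=r(x,\delta+f_+)-\tfrac12hW_r,$$
$$\Phi_r^{(0)}=\tfrac12hW_r\,t^2+q_r\,(3t^2-2t^3).\tag{4.1}$$
This function has the Cauchy data of $r$ on the upper wall and zero Cauchy data on the lower wall. Also
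$$\partial_y^2\Phi_r^{(0)}=\frac{W_r}h+\frac{q_r(6-12t)}{h^2},\qquad \partial_y^3\Phi_r^{(0)}=-\frac{12q_r}{h^3}.\tag{4.2}$$

For $g\in\mathcal S^m$, let $\mathcal Gg$ solve $\partial_y^4\mathcal Gg=g$ with zero Cauchy data on both walls. It is a fourfold $y$-primitive of $g$ minus its cubic Hermite interpolant in $t$. The coefficients of the interpolant are combinations of the wall values of the primitive and of $h$ times its $y$-derivative. So $\mathcal Gg\in\mathcal S^{m+8}$, and $\mathcal G$ raises the degree in $y$ by at most four.

With $\Phi_r^{(-1)}=0$, define
$$\Phi_r^{(n)}=-\mathcal G\big(2\partial_x^2\partial_y^2\Phi_r^{(n-1)}+\partial_x^4\Phi_r^{(n-2)}\big)\qquad(n\ge1).$$
Induction gives the following.

**(S3)** *A summand of $\Phi_r^{(0)}$ of order $m$ and degree at most $d$ contributes to $\Phi_r^{(n)}$ a term of order $m+2n$ and degree at most $d+2n$.*

Fix the integer $k$ of Theorem 1, and let $n_0=2k+9$. For fixed $r$ we have $\Phi_r^{(0)}\in\mathcal S^0$, so
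$$\Delta^2\sum_{n\le n_0}\Phi_r^{(n)}=2\partial_x^2\partial_y^2\Phi_r^{(n_0)}+\partial_x^4\big(\Phi_r^{(n_0)}+\Phi_r^{(n_0-1)}\big)\in\mathcal S^{4k+12}.$$
Define
$$\Phi_r=\eta\sum_{n\le n_0}\Phi_r^{(n)}+(1-\eta)\Theta r\quad\text{in }\Omega_\delta,$$
extended by $r$ on $D_+^\delta$ and by $0$ on $D_-$. For $\delta>0$ we have $\Phi_r\in V_\delta$ and $[\Phi_r]=r$. The function $\Phi_r$ is linear in $r$, is supported in $K$, and satisfies $|\Phi_r|\le C|r|$. Its derivatives are $O(|r|)$ in $\Omega_\delta\setminus N(x_0)$. In the neck,
$$|\nabla^j\Delta^2\Phi_r|\le C|r|\rho^{2(k+3)}\qquad(j\le k+3).\tag{4.3}$$
For $\phi\in Z_\delta$, Green's formula and (2.2) give
$$|a(\Phi_r,\phi)|=\Big|\int_{\Omega_\delta}(\phi-\phi_-)\Delta^2\Phi_r\Big|\le C|r|\,\|\phi\|.\tag{4.4}$$

### 4.3 The resistance form

We use the following basis of $\mathcal R$:
$$r_0=\ell^2,\qquad r_1=\ell x,\qquad r_2=|z|^2-\frac{\ell^2}3,\qquad r_3=y-\frac\delta2-\frac{\bar\kappa}2|z|^2 .$$
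These represent flux, squeezing, rolling and sliding. Write $\Phi_j,W_j,q_j$ for the corresponding objects, and put $Q_0=1$, $Q_1=\xi$, $Q_2=\xi^2-\frac13$. Directly from the definitions,
$$W_j\in\mathcal S^2,\quad q_j-\ell^2Q_j\in\mathcal S^4\quad(j\le2);\qquad W_3-1\in\mathcal S^2,\quad q_3\in\mathcal S^3.\tag{4.5}$$
For the last inclusion, note that $q_3\equiv\frac12(f_++f_--\bar\kappa x^2)$ modulo $\mathcal S^4$. In particular $q_3\in\mathcal S^4$ when $f_\pm$ are even. In $N(x_0)$ we have
$$\Phi_j\in\mathcal S^2,\qquad \Phi_j-\Phi_j^{(0)}\in\mathcal S^4.\tag{4.6}$$

**Lemma 5.** The matrix $\big(a(\Phi_i,\Phi_j)\big)_{i,j=0}^3$ equals $\ell^{-1}\operatorname{diag}(\gamma_0,\dots,\gamma_3)+O(1)$, where
$$(\gamma_0,\gamma_1,\gamma_2,\gamma_3)=\Big(\frac{36\pi}{\kappa^3},\ \frac{12\pi}{\kappa^3},\ \frac{32\pi}{\kappa^3},\ \frac{2\pi}\kappa\Big).$$

*Proof.* By (4.6), $E\Phi_i\cdot E\Phi_j=\partial_y^2\Phi_i^{(0)}\,\partial_y^2\Phi_j^{(0)}+O(\rho^{-2})$ in $N(x_0)$. Integrating in $y$ with (4.2) gives
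$$a(\Phi_i,\Phi_j)=\int_{-x_0}^{x_0}\Big(\frac{W_iW_j}h+\frac{12q_iq_j}{h^3}\Big)dx+O(1).$$
By (4.5), modulo $\mathcal S^{-1}$ the integrand is $12\ell^4Q_iQ_j/h_*^3$ if $i,j\le2$, is $1/h_*$ if $i=j=3$, and is $0$ otherwise. By (S2), these replacements cost $O(1)$. So does extending the integrals to $\mathbb R$. Finally,
$$\int_{\mathbb R}\frac{\xi^n\,d\xi}{(1+\xi^2)^3}=\frac{3\pi}8,\ \frac\pi8,\ \frac{3\pi}8\qquad(n=0,2,4).$$
Hence $Q_0,Q_1,Q_2$ are orthogonal for the weight $(1+\xi^2)^{-3}$, with squared norms $3\pi/8$, $\pi/8$ and $\pi/3$. Since $12\ell^5/\delta^3=96/(\kappa^3\ell)$ and $\int_{\mathbb R}dx/h_*=2\pi/(\kappa\ell)$, the lemma follows. ∎

## 5. Proof of Theorem 1(a) and (b)

**Step 1: the relative motion.** With $v$ from Lemma 4, let
$$c=[v]=\sum_jc_jr_j,\qquad v_1=v-\Phi_c\in Z_\delta .$$
For $\phi\in Z_\delta$, (3.4) and Poincaré's inequality give $|a(v,\phi)|\le C\delta\|\phi\|$. In the plane, one first subtracts an affine function from $\phi$. Taking $\phi=v_1$ and using (4.4), we get
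$$\|v_1\|\le C(\delta+|c|).\tag{5.1}$$

Now take $\phi=\Phi_j$ in (3.4). By Lemma 5, (4.4) and (5.1),
$$\gamma_jc_j/\ell=L(r_j)+O\Big(\ell^2+\sum_i|c_i|\Big).$$
By (3.2),
$$\big(L(r_j)\big)_{j=0}^3=(0,\,-\ell F_2,\,-2M,\,T)+O(\ell^2).$$
Put $\lambda=|M|+|T|+\ell$, so that $\ell\le\lambda\le C$ and $|L(r_j)|\le C\lambda$. For small $\ell$, absorption gives $\sum|c_j|\le C\ell\lambda$. Substituting this back yields
$$c_j=c_j^*+O(\ell^2\lambda),\qquad
(c_j^*)_{j=0}^3=\Big(0,\ -\frac{\kappa^3\ell^2F_2}{12\pi},\ -\frac{\kappa^3\ell M}{16\pi},\ \frac{\kappa\ell T}{2\pi}\Big).\tag{5.2}$$

**Step 2: the remainder.** Up to an element of $\mathcal R$ with bounded Hessian, $\psi-\Phi_c$ equals $\hat\psi+v_1-(v_1)_-$. This function vanishes on both particles. It is bounded in $H^2(B_*)$ by Lemma 4, (2.2) and (5.1). Its bilaplacian in $\Omega_\delta$ is $-\Delta^2\Phi_c$.

Apply Lemma 3 with (4.3) in the neck, and ordinary elliptic estimates elsewhere. We obtain
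$$\|\nabla^j(\psi-\Phi_c)\|_\infty\le C\qquad(2\le j\le k+3).\tag{5.3}$$
In particular $\nabla p$ is bounded on $(\Omega_\delta\cap B_*)\setminus N(x_0)$. Any two points of this set are joined within it by a path of bounded length. The normalization of $p$, together with (2.5) in the plane, shows that $p$ is bounded there. So $\sigma,\dots,\nabla^k\sigma$ are bounded outside $N(x_0)$.

**Step 3: the profiles.** In $N(x_0)$ we use (2.1), (4.2), (4.6), (5.3) and $c_j=O(\ell)$. They give $\psi_{xy}=O(1)$. They also give, up to functions bounded in $C^k$,
$$
\begin{aligned}
\sigma_{12}&=\frac{W_c}h+\frac{q_c(6-12t)}{h^2}+\sum c_j\mathcal S^0,\\
p_x&=-\frac{12q_c}{h^3}+\sum c_j\mathcal S^{-2},\qquad p_y=\sum c_j\mathcal S^{-3}.
\end{aligned}\tag{5.4}
$$
Here $\mathcal S^m$ stands for an element of that class. Integrate $\nabla p$ from $x=x_0$ along the lower wall, whose slope is $O(\rho)$, and then vertically over a distance $O(\rho^2)$. Since $\ell\int\rho^{-2}dx\le\pi$, we obtain Reynolds' formula with a bounded error:
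$$p(x,y)=12\int_x^{x_0}\frac{q_c}{h^3}\,dx'+O(1).\tag{5.5}$$

A direct calculation shows that
$$\tau_*=\frac{c_3^*}{h_*}+\frac{c_2^*\ell^2Q_2\,(6-12t)}{h_*^2},\qquad
\partial_xp_*=-\frac{12\ell^2(c_1^*Q_1+c_2^*Q_2)}{h_*^3}.\tag{5.6}$$
Insert (4.5) and (5.2) into (5.4). Up to functions bounded in $C^k$, we get finite sums of the form
$$\sigma_{12}-\tau_*=O(\ell)\,\mathcal S^{-1}+O(\ell^2)\,\mathcal S^{-2},\qquad
\partial_x(p-p_*)=O(\ell\lambda)\,\mathcal S^{-3}+O(\ell^2\lambda)\,\mathcal S^{-4},$$
where the factors $O(\cdot)$ are independent of $z$. Therefore
$$|\partial_x^k(\sigma_{12}-\tau_*)|\le C\ell^{-k},\qquad |\partial_x^k(p-p_*)|\le C\lambda\,\ell^{-1-k}.\tag{5.7}$$
For the pressure with $k=0$, we integrate as in (5.5) and use $p_*(x_0)=O(1)$.

The case $k=0$ of (5.7) proves (b). It also proves the statement about $e(u)$ in (a). For the lower bound there, evaluate $\tau_*$ at $\xi=0$ with $t=0$ and with $t=\frac12$.

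**Step 4: the upper bound.** Put $\Lambda=1+|M|/\ell^2+|F|/\ell$. For $k=0$, part (b) gives $\|\sigma\|_\infty\le C\Lambda$.

For $k\ge1$, (2.1) gives $|\nabla^k\sigma|\le C|\nabla^{k+2}\psi|$. For $r=r_j$, the first summand of (4.1) has order $2$ and degree $2$. The second has degree $3$, and its order is $2$ for $j\le2$ and $3$ for $j=3$. By (S1) and (S3),
$$|\nabla^{k+2}\Phi_j|\le C\rho^{-3-k}\quad(j\le2),\qquad |\nabla^{k+2}\Phi_3|\le C\rho^{-2-k}.$$
By (5.2), $|c_0|+|c_1|+|c_2|\le C\ell^3\Lambda$ and $|c_3|\le C\ell^2\Lambda$. With (5.3), this gives $\ell^k\|\nabla^k\sigma\|_\infty\le C\Lambda$.

**Step 5: the lower bound.** Put $\Sigma=1+\ell^k\|\nabla^k\sigma\|_\infty$, and work on $|\xi|\le1$.

The $k$-th derivative of $(1+\xi^2)^{-1}$ is not identically zero. The term of $\tau_*$ containing $M$ has $k$-th $x$-derivative $O(|M|\ell^{-1-k})$. So the first estimate in (5.7) gives $|T|/\ell\le C\Sigma+C|M|/\ell$, and hence
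$$\lambda/\ell\le C\Sigma+C|M|/\ell .$$

The $k$-th derivatives of $\xi(1+\xi^2)^{-2}$ and $(1+\xi^2)^{-2}$ are nonzero and have opposite parity. Since $p=-\frac12\operatorname{tr}\sigma$, the second estimate in (5.7) gives
$$\frac{|M|}{\ell^2}+\frac{|F_2|}\ell\le C\Sigma+\frac{C\lambda}\ell\le C\Sigma+\frac{C|M|}\ell .$$
For small $\ell$ the last term is absorbed. Since $F_1=T-\bar\kappa M$, we conclude that $\Lambda\le C\Sigma$. This proves (a). ∎

## 6. Proof of Theorem 1(c)

Let $r\in\mathcal R$ be such that $L(r)=0$ for every biharmonic polynomial $\psi_U$. By (3.2) it suffices to show that $r=0$.

Let $\Phi$ be the function $\Phi_r$ of Section 4.2 with $\delta=0$, regarded as a function on $\Omega_0$. Its derivatives have at most power growth at $0$. Its bilaplacian is bounded and supported in $K$. By (2.2) and the Riesz theorem there is $\omega\in Z_0$, independent of $U$, with
$$a(\omega,\phi)=\int_{\Omega_0}(\phi-\phi_-)\Delta^2\Phi\qquad(\phi\in Z_0).$$
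The distribution $g=\Delta^2\omega$ on $B$ is supported in $K$, and it equals $\Delta^2\Phi$ in $\Omega_0$.

Take $\phi=w^0+\chi\psi_U\in Z_0$. Then $\phi-\phi_-=\tilde\psi$ on $K$. By (3.3) and (2.3),
$$-L(r)=a(\omega,w^0+\chi\psi_U)=a(\omega,\chi\psi_U)=\langle g,\psi_U\rangle .$$
Thus $g$ annihilates all biharmonic polynomials.

Let $\Gamma=|z|^2\log|z|/(8\pi)$, the fundamental solution of $\Delta^2$. For large $|z_1|$, the Taylor series of $\Gamma(z_1-\cdot)$ at $0$ converges near $K$ with all derivatives. Its homogeneous parts are biharmonic polynomials. So $\Gamma*g$ vanishes near infinity. By analyticity it vanishes on the unbounded component of $\mathbb R^2\setminus K$, which contains $\mathbb R^2\setminus B$. Hence $\Gamma*g$ has compact support in $B$.

The difference $\omega-\Gamma*g$ is biharmonic in $B$, hence smooth, so $\Gamma*g\in\mathcal H$. A biharmonic element of $\mathcal H$ is $a$-orthogonal to $C_c^\infty(B)$ and is therefore affine. Subtracting this affine function, we may assume that $\omega$ has compact support in $B$.

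Now $\Phi-\omega$ is biharmonic in the connected set $\Omega_0$ and vanishes on an open subset. So $\Phi=\omega$ in $\Omega_0$. An element of $\mathcal R$ is determined by its Cauchy data on an arc, so $\omega_+=r$ and $\omega_-=0$. Since $[\omega]=0$, we get $r=0$. ∎

## 7. Proof of Theorem 2

Adding a rigid motion to $U$ does not change the stress. So we take $\psi_U=\alpha xy+\frac\beta2(y^2-x^2)$.

### 7.1 The force and the torque

The inversion $(X,Y)=z/|z|^2$ maps $D_+$ to $\{Y>\kappa_+/2\}$ and $D_-$ to $\{Y<-\kappa_-/2\}$. If $H(X,Y)$ is biharmonic, then so is its Kelvin transform $\Psi(z)=|z|^2H(z/|z|^2)$. Put $s=(2Y+\kappa_-)/\kappa$ and consider the biharmonic polynomials
$$H=3s^2-2s^3,\qquad H=X(3s^2-2s^3),\qquad H=\kappa s^2/4 .$$
They have zero Cauchy data at $s=0$. At $s=1$ they have the Cauchy data of $1$, $X$ and $Y-\bar\kappa/2$, respectively. So $\Psi$ has zero data on $\partial D_-$, and on $\partial D_+$ it has the data of
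$$r=|z|^2,\qquad r=x,\qquad r=y-\tfrac{\bar\kappa}2|z|^2,$$
respectively. By (3.2), $L(r)$ equals $-2M$, $-F_2$ and $T$ in the three cases.

Use polar coordinates $(R,\vartheta)$. Taylor expansion of $H$ at $0$ gives an $r'\in\mathcal R$ such that
$$\Psi':=\Psi-r'=G(\vartheta)+O(R^{-1}),\qquad G=\tfrac12H_{XY}(0)\sin2\vartheta-\tfrac14(H_{YY}-H_{XX})(0)\cos2\vartheta .$$
This expansion may be differentiated. Apply (3.3) to $\chi\Psi'$, and note that $-\Delta^2(\chi\Psi')=\Delta^2((1-\chi)\Psi')$ in $\Omega_0$. For large $R$, Green's identity gives
$$L(r)=\oint_{|z|=R}\Big(\tilde\psi\,\partial_R\Delta\Psi'-\partial_R\tilde\psi\,\Delta\Psi'+\Delta\tilde\psi\,\partial_R\Psi'-\Psi'\,\partial_R\Delta\tilde\psi\Big).$$

Let $R\to\infty$. By (2.5), only $G$ and the quadratic part $\psi_U+\mathrm{const}\cdot R^2$ of $\tilde\psi$ contribute. The multiple of $R^2$ contributes nothing, because $G$ has mean zero. Write $\psi_U=R^2G_U(\vartheta)$ with $G_U=\frac\alpha2\sin2\vartheta-\frac\beta2\cos2\vartheta$. Since $\Delta\psi_U=0$ and $\Delta G=-4G/R^2$, we get
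$$L(r)=16\int_0^{2\pi}G_UG\,d\vartheta=4\pi\alpha H_{XY}(0)+2\pi\beta\,(H_{YY}-H_{XX})(0).$$
For the three polynomials, the only second derivatives at $0$ that can be nonzero are, respectively,
$$H_{YY}=\frac{24(\kappa_+-\kappa_-)}{\kappa^3},\qquad H_{XY}=\frac{12\kappa_+\kappa_-}{\kappa^3},\qquad H_{YY}=\frac2\kappa .$$
This proves (1.2).

### 7.2 The pressure up to a bounded error

By Theorem 1(b), the formula for $\sigma$ follows once we show $p=p_*+O(1)$. If $\beta=0$, then $M=F_1=0$, and this is already contained in Theorem 1(b). By linearity we may therefore assume $\alpha=0$. Then $\psi$ is even in $x$, so $c_1=c_1^*=0$. We sharpen (5.2) by using exact solutions as test functions in (3.4).

Define $\varepsilon>0$ and $y_0$ by
$$\delta=\sum_\pm\Big(\sqrt{R_\pm^2+\varepsilon^2}-R_\pm\Big),\qquad y_0=\sqrt{R_-^2+\varepsilon^2}-R_- .$$
Then $\varepsilon=\ell+O(\ell^3)$ and $y_0=\kappa_-\ell^2/2+O(\ell^4)$. Put $z_\pm=(0,y_0\pm\varepsilon)\in D_\pm^\delta$ and
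$$A_1=x^2+(y-y_0)^2+\varepsilon^2,\qquad A_2=2\varepsilon(y-y_0),\qquad \zeta=\log\frac{|z-z_-|}{|z-z_+|}=\operatorname{artanh}\frac{A_2}{A_1}.$$
The circles $\partial D_\pm^\delta$ are the level sets $\zeta=\zeta_\pm$, where $\sinh\zeta_\pm=\pm\varepsilon\kappa_\pm$. In $\Omega_\delta$ we have $\zeta_-<\zeta<\zeta_+$.

Since $A_1,A_2\in\mathcal R$ and $\zeta$ is harmonic, the functions
$$\phi_1=A_1\zeta-A_2,\qquad \phi_2=A_2\zeta$$
are biharmonic in $\Omega_\delta$. They are homogeneous of degree one in $(A_1,A_2)$. Hence on each circle they have the Cauchy data of their linearizations
$$(\phi_1)_\pm=(\zeta_\pm-\tfrac12\sinh2\zeta_\pm)A_1+\sinh^2\!\zeta_\pm\,A_2,$$
$$(\phi_2)_\pm=-\sinh^2\!\zeta_\pm\,A_1+(\zeta_\pm+\tfrac12\sinh2\zeta_\pm)A_2 .$$
Extend them into the disks by these elements of $\mathcal R$. At infinity $\nabla^j\phi_i=O(|z|^{-j})$ for $j\ge2$, so $\phi_i\in V_\delta$. On $K$ we have $\phi_1=O(\varepsilon^3)$ and $\phi_2=O(\varepsilon^2)$. Their jumps are
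$$[\phi_1]=\varepsilon^3\big(4\kappa\bar\kappa\,y-\tfrac23(\kappa_+^3+\kappa_-^3)|z|^2\big)+O(\varepsilon^5),\qquad
[\phi_2]=4\kappa\varepsilon^2\big(y-\tfrac{\bar\kappa}2|z|^2\big)+O(\varepsilon^4).$$
Since $\kappa_+^3+\kappa_-^3=\kappa^3/4+3\kappa\bar\kappa^2$, formulas (3.2) and (3.4) give
$$a(v,\phi_1)=\varepsilon^3\big(\tfrac13\kappa^3M+4\kappa\bar\kappa T\big)+O(\varepsilon^5),\qquad a(v,\phi_2)=4\kappa\varepsilon^2T+O(\varepsilon^4).\tag{7.1}$$

The left sides can be computed exactly. With $\delta_0$ the Dirac mass,
$$\Delta^2\log|z|=2\pi\Delta\delta_0,\qquad \Delta^2(z\log|z|)=4\pi\nabla\delta_0,\qquad \Delta^2(|z|^2\log|z|)=8\pi\delta_0 .$$
Hence, for $A,r\in\mathcal R$ and any point $z_*$,
$$\big\langle\Delta^2(A\log|z-z_*|),\,r\big\rangle=\{A,r\}:=2\pi\big(A\Delta r+r\Delta A-2\nabla A\cdot\nabla r\big).$$
The last expression has zero gradient, so it may be evaluated at any point.

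Green's formula inside each disk, with $Er=0$, now gives $b_\pm^\delta(\phi_i,r)=\mp\{A_i,r\}$. Next apply (2.4) to the pair $(\phi_i,v)$; the terms at infinity vanish by (2.5). This gives $a(v,\phi_i)=-\{A_i,c\}$. Evaluating at $(0,y_0)$ and using $c_j=O(\ell)$, we find
$$a(v,\phi_1)=-8\pi\big(c+\tfrac{\varepsilon^2}4\Delta c\big)(0,y_0)=-8\pi\ell^2\big(c_0+\tfrac23c_2-\bar\kappa c_3\big)+O(\ell^5),$$
$$a(v,\phi_2)=8\pi\varepsilon\,\partial_yc(0,y_0)=8\pi\ell c_3+O(\ell^4).$$
Comparison with (7.1) yields
$$c_3=c_3^*+O(\ell^3),\qquad c_0+\tfrac23c_2=\tfrac23c_2^*+O(\ell^3).\tag{7.2}$$

For disks $f_\pm$ are even, so $q_3\in\mathcal S^4$ and $h^{-1}-h_*^{-1}\in\mathcal S^0$. Thus (5.5) becomes
$$p=12\int_x^{x_0}\frac{\ell^2(c_0+c_2Q_2)}{h_*^3}\,dx'+O(1).\tag{7.3}$$
Take $x=-x_0$, where $p$ is bounded. The coefficient of $c_2$ is then $O(1)$, because $\int_{\mathbb R}Q_2h_*^{-3}dx=0$. The coefficient of $c_0$ is $\approx\ell^{-3}$. Hence $c_0=O(\ell^3)$, and (7.2) gives $c_2=c_2^*+O(\ell^3)$. Now (7.3) and (5.6) give $p=p_*+O(1)$.

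Finally, normalize $\alpha^2+\beta^2=1$. Then $|T|+|F_2|\approx1$, and the first formula in (1.3) follows from Theorem 1(a) and (1.2). The second follows from $p=p_*+O(1)$ and $\max_\xi|\xi|(1+\xi^2)^{-2}=3\sqrt3/16$. ∎

**Remark.** For equal radii $R$ and $\beta=1$, we get $\tau_*=2\mu\sqrt{R/\delta}\,(1+\xi^2)^{-1}$, as in [1, Theorem 1.3]. For unit extension along the line of centers ($\alpha=-1$), we get $p_*=-12\mu\sqrt{R/\delta}\,(1+\xi^2)^{-2}$. This agrees with what the exact formulas of [1, Proposition 3.1 and Corollary 4.4] give. The simplified expression in Theorem 1.2 of the 2020 arXiv version of [1] differs from it by a factor and an additive constant.
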